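\documentclass[11pt,a4paper]{article}
\usepackage{amsfonts,amsmath,amsthm}
\usepackage{xspace}
\usepackage{enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\GG}{\mathbb G}
\newcommand{\PP}{\mathcal P}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\SSS}{\mathcal S}
\newcommand{\CC}{\mathcal C}
\newcommand{\OO}{\mathcal O}
\newcommand{\connectivity}{\textsc{Connectivity}\xspace}
\DeclareMathOperator{\opt}{opt}

\title{Connectivity with Uncertain Segments:\\
A Short Proof of the $f(k)\,n\log n$ Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that $n-k$ points in the plane are fixed and that each of $k$ further
points may be put anywhere on its own line segment. We want to put them so
that the $n$ points have a spanning tree whose longest edge is as short as
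possible. Cabello and Gajser solved this problem exactly with
$k^{\OO(k)}n\log n$ operations on algebraic numbers, and hence in
$f(k)\,n\log n$ time.

We give a shorter proof of their theorem, with the same bounds on the
operations and on the numbers. Their algorithm follows unions of intervals
whose endpoints move with the edge length $\delta$. Ours cuts the segments into
cells that do not move, and it uses $\delta$ only to discard cells. The optimum
is then found with one binary search per segment.
\end{abstract}

\section{Introduction}

Given points $\QQ$ in the plane and $\delta\ge0$, we write $\GG_\delta(\QQ)$
for the graph on $\QQ$ in which two points are adjacent when they are at most
$\delta$ apart. We study how small $\delta$ can be, with this graph still
connected, if a few of the points can slide along segments.
\begin{quote}
\connectivity\\
The input consists of segments $\SSS=\{s_1,\dots,s_k\}$ and points
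$\PP=\{p_{k+1},\dots,p_n\}$ in the plane. Choose
$p_1\in s_1,\dots,p_k\in s_k$ and the smallest possible value $\delta=\delta^*$
such that $\GG_\delta(\{p_1,\dots,p_n\})$ is connected.
\end{quote}

\paragraph{Related work.}
Chambers et al.~\cite{Chambers} posed the problem, proved it NP-hard, and solved
it to a prescribed precision in time polynomial in $n$ for fixed $k$. If the
segments are replaced by the whole plane, we get the bottleneck Steiner tree
problem. Bae et al.~\cite{BaeLC,BaeCLT} gave exact algorithms for it, and
Bandyapadhyay et al.~\cite{BLLSX} showed that it is fixed-parameter tractable.
Bose et al.~\cite{Bose} minimize the total length when the Steiner points must
lie on given lines.

Cabello and Gajser~\cite{CG} solved \connectivity with $k^{\OO(k)}n\log n$
operations, and theirs is the only proof of this bound that we know. They fix
the topology of the tree and compute, from the leaves up, the feasible positions
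on each segment as a union of intervals. To optimize, they run this computation
with $\delta$ unknown. The endpoints of the intervals then become nested square
root functions of $\delta$. Each of three geometric operations needs its own
parametric version, and one of them requires merging two lists of moving
endpoints, by Cole's technique~\cite{Cole} or by a separate monotonicity
argument.

\paragraph{Our results.}
We prove the same theorem (Theorem~\ref{thm:main}) without computing these
unions of intervals. There are three ideas.
\begin{itemize}
\item We cut each segment into at most $n$ cells. Each cell stores fewer than
  $3^k$ ways of attaching the subtree below it to points of $\PP$. Whether the
  cell contains a feasible position is then a question of size $\OO(k)$.
\item Once the cells without a feasible position are discarded, any point of the
  plane has to look at only three of the remaining cells, and these are
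  determined by orthogonal projection (Lemma~\ref{lem:three}). This passes the
  cells from one segment to the next without reference to $\delta$.
\item Consequently $\delta$ is only ever compared with explicitly known numbers,
  in at most $k$ batches. The parametric search amounts to one binary search
  per batch.
\end{itemize}
Algebra is needed only for instances of size $\OO(k)$. Any decision procedure
for the reals solves those in time depending on $k$ alone, which is enough for
the bound $f(k)\,n\log n$. We include a direct solution in order to obtain the
precise bounds of~\cite{CG} on the numbers.

Several ingredients are borrowed. The reduction to a fixed topology and the
recurrence~\eqref{eq:rec} are those of~\cite{CG} and go back to Bae et
al.~\cite{BaeLC,BaeCLT}; see also~\cite{BLLSX}. Voronoi diagrams on segments and
the removal of square roots by squaring are used in~\cite{CG}. The chains of
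Section~\ref{sec:small} are close to the critical paths of~\cite{Chambers}, and
we avoid the zero polynomial there in the manner of Canny~\cite{Canny}. Resolving
a batch of comparisons by binary search is due to Megiddo~\cite{Megiddo}. Our
contribution is the system of fixed cells. No lemma of these papers is assumed.

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes the model and reduces the problem to trees.
Section~\ref{sec:geometry} lists three geometric subroutines, and
Section~\ref{sec:decision} builds the decision algorithm from them.
Section~\ref{sec:small} treats instances of size $\OO(k)$,
Section~\ref{sec:param} computes the optimum, and Section~\ref{sec:conclusions}
has closing remarks.

\section{Notation, numbers and a preliminary reduction}
\label{sec:prelim}

\subsection{Notation}
We assume $k\ge1$. Euclidean distance is denoted by $d$, the closed disk of
radius $\delta$ around $p$ by $D(p,\delta)$, and Minkowski sum by $\oplus$. As
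in~\cite{CG}, a segment is given in the form $\{p+te\mid a\le t\le b\}$ with
$e$ a unit vector. It may be a single point, and its subsegments use the same
$p$ and $e$. To \emph{subdivide} a segment is to cut it at finitely many
distinct interior points, the \emph{cut points}. The closed pieces are the
\emph{cells}, and we store them in order.

\subsection{Numbers and operations}
\label{sec:numbers}
We use the model of~\cite{CG}. A polynomial in one variable is
\emph{admissible} if it is nonzero, has degree at most $4^k$, and its
coefficients come from the input numbers by $2^{\OO(k)}$ additions,
subtractions and multiplications. A number is \emph{admissible} if it is given
by an expression tree of depth $\OO(k)$ in $+,-,\times,/,\sqrt{\phantom{x}}$,
whose leaves hold input numbers, integer constants, and possibly one real root
of an admissible polynomial. An \emph{operation} is an arithmetic step, a square
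root or a comparison made on such numbers or coefficients, or the extraction of
a real root of an admissible polynomial. By standard real algebraic
computation~\cite{BPR}, an operation can be done exactly in time bounded by a
computable function of $k$.

\subsection{Reduction to trees}
A \emph{tree instance} is a rooted tree $\tau$ with at most $6k$ nodes and a
region $R_u$ for each node $u$. At most $k$ nodes, the root among them, are
\emph{segment nodes}, whose regions are segments of $\SSS$. All other nodes are
leaves, and their regions are disjoint non-empty subsets of $\PP$, called
\emph{clusters}. A \emph{placement} chooses $x_u\in R_u$ for every node $u$. Its
\emph{cost} is the largest $d(x_u,x_v)$ over the edges $uv$, or $0$ if there are
no edges. The minimum cost is denoted by $\opt(\tau)$.

\begin{lemma}
\label{lem:reduction}
With $\OO(n\log n)+k^{\OO(k)}n$ operations, \connectivity reduces to finding
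optimal placements for $k^{\OO(k)}$ tree instances.
\end{lemma}
\begin{proof}
Compute a Euclidean minimum spanning tree of $\PP$ in $\OO(n\log n)$
time~\cite{SH}. For $1\le\ell\le\min\{5k,|\PP|\}$, delete its $\ell-1$ longest
edges. Let $\CC_\ell$ be the resulting partition of $\PP$ into $\ell$ clusters,
and let $\lambda_\ell$ be the length of the longest remaining edge, or $0$ if
none remains. (If $\PP=\emptyset$, use only $\ell=0$, with no clusters and
$\lambda_0=0$.)

For each $\ell$, list the trees on $\SSS\cup\CC_\ell$ in which no two clusters
are adjacent. By Pr\"ufer codes this gives $k^{\OO(k)}$ trees. In each of them,
replace every cluster by one copy for each incident edge. The tree falls apart
into tree instances, which we root at segment nodes, and every segment lies in
exactly one of them. Let $\mu$ be the maximum of $\lambda_\ell$ and the optima
of these instances. Their optimal placements give points $p_i\in s_i$ for which
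$\GG_\mu(\{p_1,\dots,p_n\})$ is connected, so $\mu\ge\delta^*$.

It remains to find a listed tree with $\mu\le\delta^*$. Take optimal points
$p_1,\dots,p_k$. Each component of $\GG_{\delta^*}(\PP)$ meets some disk
$D(p_i,\delta^*)$. Among any six points of such a disk, either one is the center
or two make an angle of at most $\pi/3$ at the center, so two are within
distance $\delta^*$. Hence the number $\ell$ of components is at most $5k$. By
Kruskal's algorithm, the components are the clusters of $\CC_\ell$, and
$\lambda_\ell\le\delta^*$. Contract them in $\GG_{\delta^*}(\{p_1,\dots,p_n\})$
and take a spanning tree of the result. This tree is listed and has
$\mu\le\delta^*$.
\end{proof}

Let $\tau_u$ be the subtree of $\tau$ rooted at $u$. For a given $\delta\ge0$,
let $X_u$ be the set of positions of $u$ in the placements of $\tau_u$ of cost
at most $\delta$. The subtrees of different children are placed independently,
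so
\begin{equation}
\label{eq:rec}
X_u=R_u\cap\bigcap_{v\text{ child of }u}\bigl(X_v\oplus D(0,\delta)\bigr).
\end{equation}

\section{Geometric subroutines}
\label{sec:geometry}

\paragraph{I) Subdividing a segment by a cluster.}
For each point $q$ of a cluster $C$, the function $t\mapsto d(p+te,q)^2-t^2$ is
affine. The lower envelope of these functions, computed in $\OO(|C|\log|C|)$
time~\cite[Chapter~4]{deBerg}, subdivides a segment into at most $|C|$ cells,
each with a point of $C$ that is nearest throughout the cell. This is the
\emph{Voronoi subdivision}. Each cut point takes $\OO(1)$ arithmetic steps to
express.

\paragraph{II) Subdividing a segment by the cells of another segment.}
Let $J_1,\dots,J_N$ be some of the cells of a subdivided segment on a line $L$,
listed from left to right. Draw the perpendiculars to $L$ through the right
endpoints of $J_1,\dots,J_{N-1}$. They divide the plane into closed
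\emph{slabs} $H_1,\dots,H_N$ with $J_i\subseteq H_i$. Here and below, terms with
index $0$ or $N+1$ are to be omitted.

\begin{lemma}
\label{lem:three}
Suppose that $X\subseteq J_1\cup\dots\cup J_N$ meets every $J_j$. If $x\in H_i$
is within distance $\delta$ of a point of $X$, then it is within distance
$\delta$ of a point of $X\cap(J_{i-1}\cup J_i\cup J_{i+1})$.
\end{lemma}
\begin{proof}
Let $y\in X\cap J_j$ satisfy $d(x,y)\le\delta$. If $j>i+1$, take any
$y'\in X\cap J_{i+1}$. It lies between $y$ and the orthogonal projection of $x$
on $L$, so $d(x,y')\le d(x,y)$. If $j<i-1$, argue in the same way with
$J_{i-1}$.
\end{proof}

To \emph{subdivide a segment by the slabs}, we cut it where the perpendiculars
cross it, and we record for each cell one slab that contains it. (A segment that
lies on a perpendicular is not cut.) The crossings appear in the order of the
perpendiculars or in the reverse order, so this takes $\OO(N)$ operations.

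\paragraph{III) Solving a small instance.}
A tree instance is \emph{small} if each cluster is a single point. In a small
instance we also allow a segment to be replaced by a subsegment whose endpoints
come from the input by $\OO(k)$ arithmetic steps. The following lemma is proved
in Section~\ref{sec:small}.

\begin{lemma}
\label{lem:small}
The optimum and an optimal placement of a small instance can be computed with
$2^{\OO(k)}$ operations.
\end{lemma}

\section{Deciding a tree instance}
\label{sec:decision}

Fix a tree instance $\tau$ and $\delta\ge0$. We want to know whether
$\opt(\tau)\le\delta$. As preprocessing, for each cluster we compute its Voronoi
subdivision of the parent segment. This takes $\OO(n\log n)$ time in total and
does not involve $\delta$.

A \emph{selection} for a node $u$ picks one point from each cluster of $\tau_u$.
It \emph{serves} $x\in R_u$ if some placement of $\tau_u$ of cost at most
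$\delta$ uses the selected points and puts $u$ at $x$. For each segment node $u$
we build a \emph{table}. This is a subdivision of $R_u$ together with a
non-empty set $A(J)$ of selections for each cell $J$, such that
\begin{equation}
\label{eq:inv}
\text{every point of $X_u\cap J$ is served by a selection in $A(J)$.}
\end{equation}
For $\alpha\in A(J)$, let $\tau_u[J,\alpha]$ be the small instance obtained from
$\tau_u$ by replacing $R_u$ with $J$ and each cluster with its selected point.
The \emph{weight} of $J$ is
\[
w(J)=\min_{\alpha\in A(J)}\opt\bigl(\tau_u[J,\alpha]\bigr).
\]
Property~\eqref{eq:inv} implies that
\begin{equation}
\label{eq:weight}
X_u\cap J\ne\emptyset\quad\Longleftrightarrow\quad w(J)\le\delta .
\end{equation}
We process the segment nodes $u$ from the leaves up, in three steps.

\paragraph{Step 1.}
For each child $v$ of $u$, we subdivide $R_u$ and give each cell $K$ a set
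$A_v(K)$ of selections for $v$. If $R_v$ is a cluster, we use its Voronoi
subdivision, and $A_v(K)$ consists of the nearest point. If $R_v$ is a segment,
let $J_1,\dots,J_N$ be the cells of $v$ that were kept in Step~3. We subdivide
$R_u$ by their slabs, and for a cell $K$ recorded with $H_i$ we put
\[
A_v(K)=A(J_{i-1})\cup A(J_i)\cup A(J_{i+1}).
\]

\paragraph{Step 2.}
We cut $R_u$ at all the cut points from Step~1. Each resulting cell $J$ lies in
one cell $K_v$ of the subdivision for each child $v$, and we put
$A(J)=\prod_v A_v(K_v)$. If $u$ has no children, the only cell is $R_u$ and it
gets the empty selection.

\paragraph{Step 3.}
We compute the weights by Lemma~\ref{lem:small}, \emph{keep} the cells with
$w(J)\le\delta$, and \emph{discard} the others. If no cell is kept, we return
\textsl{FALSE}. If $u$ is the root and a cell is kept, we return \textsl{TRUE}.

\begin{lemma}
\label{lem:correct}
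The algorithm returns \textsl{TRUE} if and only if $\opt(\tau)\le\delta$.
\end{lemma}
\begin{proof}
We prove~\eqref{eq:inv} by induction from the leaves. Let $x\in X_u\cap J$ and
let $v$ be a child of $u$. By~\eqref{eq:rec}, some point of $X_v$ is within
distance $\delta$ of $x$. We claim that one such point is served by a selection
in $A_v(K_v)$. If $R_v$ is a cluster, take the nearest point. If $R_v$ is a
segment, then by~\eqref{eq:weight} for $v$ the kept cells cover $X_v$ and each
of them meets $X_v$. Lemma~\ref{lem:three} provides such a point in
$J_{i-1}\cup J_i\cup J_{i+1}$, and~\eqref{eq:inv} for $v$ provides the
selection. The selections found for the children together form an element of
$A(J)$ that serves $x$.

By~\eqref{eq:weight}, a cell of $u$ is kept exactly when it meets $X_u$. Finally,
$\opt(\tau)\le\delta$ holds exactly when all the sets $X_u$ are non-empty.
\end{proof}

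\begin{lemma}
\label{lem:time}
Whichever cells are kept in Step~3, each table has at most $n$ cells, and after
the preprocessing the algorithm uses $2^{\OO(k)}n$ operations.
\end{lemma}
\begin{proof}
A cluster $C$ gives its parent fewer than $|C|$ cut points. A segment node gives
its parent at most as many cut points as it has itself. So each table has at
most $|\PP|<n$ cut points.

If $\tau_u$ has $m_u$ segment nodes, then $|A(J)|\le3^{m_u-1}$ for each cell $J$
of $u$. Indeed, by induction, a segment child $v$ contributes a factor of at most
$3\cdot3^{m_v-1}=3^{m_v}$ to the product, and a cluster contributes a factor of
$1$.

Each cut point arises from a Voronoi cut point by fewer than $k$ intersections
of a line with a perpendicular. It therefore comes from the input by $\OO(k)$
arithmetic steps, and Lemma~\ref{lem:small} applies. At each of the at most $k$
segment nodes, we merge $\OO(k)$ sorted lists of total length $\OO(n)$, and we
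form and solve at most $3^kn$ small instances.
\end{proof}

\section{Solving small instances}
\label{sec:small}

Here we prove Lemma~\ref{lem:small}. We list $2^{\OO(k)}$ candidates for the
optimum and test each of them. Every region $R_u$ is now a segment, possibly a
point. It lies on a line $L_u$ with a unit speed parametrization, which for a
cluster we take to be horizontal.

\paragraph{Testing a value.}
By~\eqref{eq:rec} and convexity, each $X_u$ is a segment or is empty. The
boundary of $X_v\oplus D(0,\delta)$ consists of two semicircles and two segments
parallel to $L_v$. So each endpoint of $X_u$ is
\begin{enumerate}[a)]
\item an endpoint of $R_u$, or
\item the crossing of $L_u$ with one of the two lines at distance $\delta$ from
  $L_v$, for a child $v$ with $L_v$ not parallel to $L_u$, or
\item a point of $L_u$ at distance exactly $\delta$ from an endpoint of $X_v$,
  for a child $v$.
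\end{enumerate}
Thus we compute all the sets $X_u$ with $\OO(k)$ arithmetic steps, square roots
and comparisons. If none is empty, we get a placement of cost at most $\delta$
by putting the root $r$ at an endpoint of $X_r$ and, going down, each node $v$ at
the point of $X_v$ nearest to its parent. All numbers involved are expressions of
depth $\OO(k)$ in $\delta$ and the input.

\paragraph{Listing the candidates.}
For any node $r$, let $Y_r(\delta)$ be the set of positions of $r$ in placements
of the whole tree of cost at most $\delta$. If $r$ is a segment node, this is the
set $X_r$ for the tree rooted at $r$. Starting at one of its endpoints, follow
case~c) downwards until case~a) or~b) applies. Read from the bottom, the points
visited have parameters $t_0,\dots,t_h$ on their lines, where $t_0$ is an affine
function of $\delta$ and
\[
t_j=a_j(t_{j-1})\pm\sqrt{\delta^2-b_j(t_{j-1})^2}\qquad(1\le j\le h)
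\]
for affine functions $a_j,b_j$. We have $h\le k$, because only segment nodes have
children. We call this system of equations a \emph{chain}. It is determined by
$r$ and by the endpoint or line used in~a) or~b), so there are $\OO(k)$ chains
for each $r$.

Take two chains for the same $r$, with separate variables $t_0,\dots,t_h$ and
$t'_0,\dots,t'_{h'}$, and start with the polynomial $F=z-t_h+t'_{h'}$. For
$j=h,\dots,1$, replace $F$ by the product of the two expressions obtained by
substituting the two values of $t_j$. The square root cancels, the total degree
at most doubles, and $F$ remains monic in $z$. Then substitute for $t_0$, and
treat the second chain likewise. We get a nonzero polynomial $F(\delta,z)$ of
degree at most $2^{h+h'}\le4^k$. If the two chains describe the right and left
endpoints of $Y_r(\delta)$, and $z$ is its length, then $F(\delta,z)=0$. Write
\[
F(\delta,z)=z^m\,G(\delta,z)\quad\text{with $m$ as large as possible,}
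\qquad\text{and put}\quad Q(\delta)=G(\delta,0).
\]
Then $Q$ is not the zero polynomial. At most five variables are present at any
time, so the calculation takes $2^{\OO(k)}$ arithmetic steps. We avoid divisions
by storing numerators and denominators separately and clearing the denominators
of $Q$ at the end. Hence $Q$ is admissible.

The \emph{candidates} are $0$, the distances $d(R_u,R_v)$ for the edges $uv$, and
the positive roots of the $\OO(k^3)$ polynomials $Q$. The next lemma shows that
the smallest candidate that passes the test is the optimum, and so completes the
proof of Lemma~\ref{lem:small}.

\begin{lemma}
The optimum $\omega$ of a small instance is a candidate.
\end{lemma}
\begin{proof}
Suppose first that $Y_r(\omega)$ is a single point for some $r$ such that $R_r$
has positive length. Let $z(\delta)$ be the length of $Y_r(\delta)$. For
$\delta>\omega$ we can slide $r$ slightly in an optimal placement, so
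$z(\delta)>0$. By compactness, $z(\delta)\to0$ as $\delta\downarrow\omega$. Some
pair of chains describes the endpoints of $Y_r(\delta)$ along a whole sequence
$\delta\downarrow\omega$. On this sequence $G(\delta,z(\delta))=0$, and in the
limit $Q(\omega)=0$.

Suppose now that $Y_u=Y_u(\omega)$ has the same dimension as $R_u$ for every $u$,
and that $\omega$ is not a candidate. Then the tree has an edge, and
$d(R_u,R_v)<\omega$ for every edge $uv$. Edge lengths are convex functions of the
placement, so averages of optimal placements are optimal. Fix an edge $uv$.
Average an optimal placement that puts $u$ at the midpoint of $Y_u$ with one that
puts $v$ at the midpoint of $Y_v$. The resulting $x_u$ and $x_v$ are in the
relative interiors of $Y_u$ and $Y_v$. Move the pair $(x_u,x_v)$ slightly towards
a closest pair in $R_u\times R_v$. It stays in $Y_u\times Y_v$, and now
$d(x_u,x_v)<\omega$. Each of the two points extends to an optimal placement. Using
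these two placements on the two sides of $uv$, we get an optimal placement in
which $uv$ is shorter than $\omega$. Averaging such placements over all edges
$uv$ gives a cost below $\omega$, a contradiction.
\end{proof}

\section{Computing the optimum}
\label{sec:param}

Let $\tau$ be a tree instance and let $\omega=\opt(\tau)$. The algorithm of
Section~\ref{sec:decision} uses $\delta$ only in the tests $w(J)\le\delta$ of
Step~3. We run it with these tests replaced by
\[
\text{keep $J$ if and only if } w(J)<\omega .
\]
Although $\omega$ is unknown, we can carry out this rule, since $w(J)<\omega$
holds exactly when the decision algorithm returns \textsl{FALSE} for
$\delta=w(J)$. At each segment node we sort the at most $n$ weights and find the
cells to keep by binary search, with $\OO(\log n)$ calls to the decision
algorithm. We call this the \emph{modified run}.

\begin{lemma}
\label{lem:opt}
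The smallest weight of a cell discarded in the modified run is $\omega$.
\end{lemma}
\begin{proof}
All discarded cells have weight at least $\omega$, so it suffices to show that
some cell has weight exactly $\omega$. If not, each test $w(J)<\omega$ has the
same outcome as $w(J)\le\omega$, and the modified run coincides with the ordinary
run for $\delta=\omega$. By Lemma~\ref{lem:correct} it keeps a cell $J$ of the
root, so $w(J)<\omega$. This is impossible, because $w(J)$ is the cost of a
placement of $\tau$.
\end{proof}

\begin{theorem}[Cabello and Gajser~\cite{CG}]
\label{thm:main}
For $k$ segments and $n-k$ points, \connectivity can be solved exactly and
deterministically with $k^{\OO(k)}n\log n$ operations, in the sense of
Section~\ref{sec:numbers}.
\end{theorem}
\begin{proof}
Consider one tree instance. The preprocessing takes $\OO(n\log n)$ time. The
modified run adds at most $k$ sorts and $\OO(k\log n)$ decision calls to the cost
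of an ordinary run. By Lemmas~\ref{lem:time} and~\ref{lem:opt}, we find $\omega$
with $2^{\OO(k)}n\log n$ operations. One more call, with $\delta=\omega$, gives a
root cell $J$ and a selection $\alpha$ with $\opt(\tau[J,\alpha])=\omega$, and
Lemma~\ref{lem:small} gives an optimal placement. Summing over the tree instances
of Lemma~\ref{lem:reduction} proves the bound.

The cut points take $\OO(k)$ arithmetic steps from the input. The weights and the
final placements are produced by Lemma~\ref{lem:small}, and outside that lemma
the weights are only compared. Thus all these numbers are admissible.
\end{proof}

\begin{corollary}
There is a computable function $f$ such that \connectivity for $k$ segments and
$n-k$ points is solvable in $f(k)\,n\log n$ time.
\end{corollary}

\section{Conclusions}
\label{sec:conclusions}

The proof rests on Lemma~\ref{lem:three}. To pass from one segment to the next,
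we need to know which cells contain a feasible position, but not where in the
cell that position is. The price is a factor of three in the number of selections
per segment, which is absorbed by the number of topologies. We do not know
whether the binary searches can be removed so as to give a running time of
$\OO(n\log n)+f(k)\,n$.

\begin{thebibliography}{99}

\bibitem{BaeCLT}
S.~W. Bae, S.~Choi, C.~Lee, and S.~Tanigawa.
Exact algorithms for the bottleneck Steiner tree problem.
\emph{Algorithmica} 61:924--948, 2011.

\bibitem{BaeLC}
S.~W. Bae, C.~Lee, and S.~Choi.
On exact solutions to the Euclidean bottleneck Steiner tree problem.
\emph{Information Processing Letters} 110:672--678, 2010.

\bibitem{BLLSX}
S.~Bandyapadhyay, W.~Lochet, D.~Lokshtanov, S.~Saurabh, and J.~Xue.
Euclidean bottleneck Steiner tree is fixed-parameter tractable.
In \emph{Proc.\ SODA}, 2024. arXiv:2312.01589.

\bibitem{BPR}
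S.~Basu, R.~Pollack, and M.-F. Roy.
\emph{Algorithms in Real Algebraic Geometry}. Springer, 2nd edition, 2006.

\bibitem{deBerg}
M.~de Berg, O.~Cheong, M.~van Kreveld, and M.~Overmars.
\emph{Computational Geometry: Algorithms and Applications}.
Springer, 3rd edition, 2008.

\bibitem{Bose}
P.~Bose, A.~D'Angelo, and S.~Durocher.
On the restricted $k$-Steiner tree problem.
\emph{Journal of Combinatorial Optimization} 44, 2022. arXiv:2306.08504.

\bibitem{CG}
S.~Cabello and D.~Gajser.
Connectivity with uncertainty regions given as line segments.
\emph{Algorithmica} 86, 2024. arXiv:2303.10028.

\bibitem{Canny}
J.~Canny.
Generalised characteristic polynomials.
\emph{Journal of Symbolic Computation} 9:241--250, 1990.

\bibitem{Chambers}
E.~Chambers, A.~Erickson, S.~P. Fekete, J.~Lenchner, J.~Sember, V.~Srinivasan,
U.~Stege, S.~Stolpner, C.~Weibel, and S.~Whitesides.
Connectivity graphs of uncertainty regions.
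\emph{Algorithmica} 78:990--1019, 2017. arXiv:1009.3469.

\bibitem{Cole}
R.~Cole.
Slowing down sorting networks to obtain faster sorting algorithms.
\emph{Journal of the ACM} 34:200--208, 1987.

\bibitem{Megiddo}
N.~Megiddo.
Applying parallel computation algorithms in the design of serial algorithms.
\emph{Journal of the ACM} 30:852--865, 1983.

\bibitem{SH}
M.~I. Shamos and D.~Hoey.
Closest-point problems.
In \emph{Proc.\ FOCS}, pages 151--162, 1975.

\end{thebibliography}
\end{document}
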